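# Classification of Noncommutative Isolated Quadric Threefold Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the noncommutative isolated quadric hypersurface singularities of dimension 3 over an algebraically closed field of characteristic 0. These are the coordinate algebras of the smooth quadric surfaces in quantum projective 3-spaces. Their graded isomorphism classes correspond to Lagrangian subspaces, subject to an explicit rank condition, in skew Laurent algebras over semisimple algebras of dimension 8. The proof shows that this rank condition is equivalent to Koszulity. It also shows that a Koszul Artin–Schelter regular algebra with Hilbert series $(1-t)^{-4}$ is a noetherian domain as soon as it has a normal regular element of degree 2. The singularities fall into three types. We determine which of them are domains and which have noncommutative resolutions.

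## 1. Introduction

Smith and Van den Bergh [SV] began the systematic study of quadric surfaces in quantum projective 3-spaces. To the coordinate algebra $A$ of such a surface they attached an eight-dimensional algebra $C(A)$, which generalizes the even Clifford algebra and is semisimple exactly when the surface is smooth. Mori and Ueyama [MU2] carried this theory over from central to normal quadratic elements.

One dimension lower, the classification problem has been solved. Hu, Mori and Wu [HMW] classified central conics. Chen, Li and Wu [CLW, Thm. 1.5] classified the coordinate algebras of all smooth conics by conjugacy classes in $\mathrm{PGL}_2$ and $S_4$.

For surfaces, the known results concern particular classes. Van den Bergh [VdB] classified the cubic $\mathbb Z$-algebras that deform $\mathbb P^1\times\mathbb P^1$. Mori and Ueyama [MU1] described standard smooth quadrics that are domains by regular algebras over the Kronecker algebra. Hu and Mori [HM] treated the quadrics of Clifford type. Mori, Ueyama and Wu [MUW] studied irreducible quadrics, and they single out surfaces as the next case after conics. One cannot proceed by listing the ambient algebras, because quantum polynomial algebras of dimension 4 have not been classified.

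We work over an algebraically closed field $\Bbbk$ of characteristic 0. A *quantum polynomial algebra* of dimension 4 is a noetherian AS-regular algebra $S$ of dimension 4 with Hilbert series $(1-t)^{-4}$. Let $f\in S_2$ be normal and regular. We call $A=S/(f)$ a *noncommutative isolated quadric threefold singularity* if $\operatorname{qgr}A$ has finite global dimension. This paper classifies all such algebras in terms of the following data.

**Definition 1.1.** A *Lagrangian triple* $(Q,\tau,V)$ consists of:

1. a skew Laurent algebra $Q=C[u^{\pm1};\rho]$ with $\deg u=1$, where $C=Q_0$ is semisimple of dimension 8 and $\rho\in\operatorname{Aut}C$;
2. a linear form $\tau\colon Q_2\to\Bbbk$ such that the bilinear form $\tau(xy)$ on $Q_1$ is nonsingular;
3. a four-dimensional subspace $V\subset Q_1$ with $\tau(V^2)=0$.

An isomorphism of triples is a graded algebra isomorphism that respects $V$ and $\ker\tau$.

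A matrix over $V$ is *reduced* if its rows are linearly independent over $\Bbbk$ and so are its columns. The triple is *nondegenerate* if, for $n\in\{1,2\}$ and all reduced $\Phi\in M_{r\times n}(V)$ and $\Psi\in M_{n\times s}(V)$,
$$\Phi\Psi=0\quad\Longrightarrow\quad r+s\leq 2n.$$

Every triple has an associated subalgebra
$$E(Q,\tau,V)=\Bbbk\oplus V\oplus\ker\tau\oplus Q_{\geq3}\subset Q.$$

**Theorem 1.2** (Theorem 5.1). *Sending a triple to the Koszul dual $E(Q,\tau,V)^!$ gives a bijection from the isomorphism classes of nondegenerate Lagrangian triples to the graded isomorphism classes of noncommutative isolated quadric threefold singularities.*

No centrality or irreducibility is assumed of $f$. The algebra $E(Q,\tau,V)^!$ has an explicit presentation, given in (5.1).

The proof has two main parts. In Section 3, we show that the noetherian condition is automatic. This is a case of the conjecture of Artin and Schelter [AS] that regular algebras are noetherian domains. It does not require the singularity to be isolated.

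**Theorem 1.3** (Theorem 3.4). *Let $S$ be a Koszul AS-regular algebra with Hilbert series $(1-t)^{-4}$. If $S_2$ contains a normal regular element, then $S$ is a noetherian domain.*

In Section 4, we replace Koszulity, which is an infinite set of conditions, by the finite one in Definition 1.1. The model for this step is the theorem of Artin, Tate and Van den Bergh [ATV1] that a standard algebra is regular of dimension 3 exactly when it is nondegenerate.

**Theorem 1.4** (Propositions 4.1 and 4.6). *The algebra $E(Q,\tau,V)$ is Koszul if and only if the triple is nondegenerate.*

In Section 5, we prove Theorem 1.2 and read off properties of $A$ from its triple.

**Corollary 1.5** (Corollary 5.2, Examples 5.4–5.6). *The algebra $C=C(A)$ is $M_2(\Bbbk)\times M_2(\Bbbk)$, $M_2(\Bbbk)\times\Bbbk^4$ or $\Bbbk^8$, and each of these occurs. The singularity $A$ is a domain exactly in the first case. It has a noncommutative resolution exactly when every orbit of $\rho$ on the blocks of $C$ has even length.*

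For fixed $(Q,\tau)$, the nondegenerate $V$ form an open subset of the variety of Lagrangian subspaces. We do not enumerate the irreducible components of these open sets, and we do not classify quadrics with non-isolated singularities.

## 2. Preliminaries

Modules are graded right modules unless otherwise stated, and $H_M(t)$ is the Hilbert series of $M$. AS-regularity does not include the noetherian condition.

### 2.1. Quadric hypersurfaces

We use the following known results.

**Lemma 2.1.**

1. [ST, Thm. 1.2, Cor. 1.4] *Let $B$ be Koszul and let $g\in B_2$ be normal and regular. Then $B/(g)$ is Koszul, and $B^!=(B/(g))^!/(g')$ for a normal regular element $g'$ of degree 2.*
2. [Sm, Prop. 5.10, Thm. 5.11] *A Koszul algebra of finite global dimension is AS-regular if and only if its Koszul dual is Frobenius. Quantum polynomial algebras are Koszul.*
3. [SV]; [MU2, Lems. 4.13 and 5.2, Thm. 5.5] *Let $A=S/(f)$, where $S$ is a quantum polynomial algebra and $f\in S_2$ is normal and regular. Write $S^!=A^!/(w)$ and $C(A)=A^![w^{-1}]_0$. Then $A$ is an isolated singularity if and only if $C(A)$ is semisimple. In that case the indecomposable non-free maximal Cohen–Macaulay $A$-modules, taken up to shift, are in bijection with the simple $C(A)$-modules.*
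4. [ATV2, Thm. 3.9] *A quantum polynomial algebra of dimension 4 is a domain.*

### 2.2. Lagrangian triples

Fix a Lagrangian triple, put $E=E(Q,\tau,V)$, and extend $\tau$ by zero outside $Q_2$. Then
$$H_E(t)=1+4t+7t^2+8t^3+8t^4+\cdots=(1+t)^3/(1-t).$$
The form $\tau(xy)$ puts $Q_j$ in duality with $Q_{2-j}$, and $E$ is its own orthogonal on either side. All our definitions are left–right symmetric.

Let $\operatorname{tr}\colon C\to\Bbbk$ be the sum of the matrix traces of the blocks. Then $\tau=\operatorname{tr}(\theta^{-1}\,\cdot\,)$ for a unit $\theta\in Q_2$. The automorphism $\nu(y)=\theta y\theta^{-1}$ satisfies
$$\tau(xy)=\tau(\nu(y)x).$$
It follows that $\nu(V)=V$ and $\nu(E)=E$.

A matrix $\Phi\in M_{r\times n}(Q_m)$ acts on columns from the left and on rows from the right. The two actions are transposes of each other under $\tau$. Hence
$$c(\Phi):=\dim\Phi Q_j^n=\dim Q_j^r\Phi,$$
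and this number does not depend on $j$. The space $Q^r\Phi\cap E^n$ is the orthogonal of $\ker\Phi+E^n$. Therefore
$$\dim(Q^r\Phi\cap E_j^n)+\dim\Phi E_{2-j}^n=c(\Phi).\tag{2.1}$$

**Proposition 2.2.**

1. *If $A$ is a noncommutative isolated quadric threefold singularity, then $A^!\cong E(Q,\tau,V)$ for a Lagrangian triple, which is unique up to isomorphism.*
2. *If $E=E(Q,\tau,V)$ is Koszul, then $E^!=S/(f)$, where $S$ is Koszul and AS-regular with $H_S(t)=(1-t)^{-4}$, and $f\in S_2$ is normal and regular. Moreover, $S^!=E/(w)$ with $E[w^{-1}]=Q$.*

*Proof.* (1) Put $E=A^!$, $Q=E[w^{-1}]$ and $V=E_1$. Koszul duality gives $H_E(t)=(1+t)^3/(1-t)$. The algebra $Q$ is strongly graded, each $Q_j$ has dimension 8, and $Q_0=C(A)$ is semisimple.

The invertible bimodule $Q_1$ permutes the blocks $M_{n_j}(\Bbbk)$ of $Q_0$ by a permutation $\pi$. Since $\sum n_jn_{\pi(j)}=8=\sum n_j^2$, this permutation preserves their sizes. Thus $Q$ is a skew Laurent algebra over $Q_0$.

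Choose $\tau$ with kernel $E_2$. The right socle of $Q/E$ lies in $Ew^{-1}/E$. It is one-dimensional because $E/(w)$ is Frobenius, so it equals $Q_2/E_2$. Suppose that $x\in Q_1$ and $\tau(xQ_1)=0$. The image of $xQ$ in the bounded-above module $Q/E$ misses the socle, so $xQ\subset E$. This forces $x=0$. We have obtained a Lagrangian triple with $E=E(Q,\tau,V)$.

For uniqueness, note that $Q$ is obtained from $E$ by inverting all regular homogeneous elements.

(2) There is a central unit $z\in C$ with $\rho(z)=\pm z$ and $\operatorname{tr}z=0$. If $\rho$ has at least two orbits on the blocks, we can take $z$ to be invariant. Otherwise $\rho$ permutes two or eight blocks cyclically, and we take alternating signs.

The element $w=\theta z$ lies in $\ker\tau$ and satisfies $wVw^{-1}=V$. It is therefore normal and regular in $E$, and $E[w^{-1}]=Q$. The algebra $E/(w)$ has Hilbert series $(1+t)^4$, and the form $\tau(w^{-1}xy)$ makes it Frobenius. Apply Lemma 2.1(1) and (2) to $S=(E/(w))^!$. ∎

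## 3. Noetherianity for noncommutative quadric threefold singularities

In this section, $S$ is a Koszul AS-regular algebra with $H_S(t)=(1-t)^{-4}$, the element $f\in S_2$ is normal and regular, and $A=S/(f)$. Thus $H_A(t)=(1+t)/(1-t)^3$. Apart from local cohomology, the modules considered are bounded below and locally finite.

We call a module *perfect* if it has a finite resolution by finitely generated free $S$-modules. Finite-dimensional modules are perfect. If two terms of a short exact sequence are perfect, so is the third.

Let $H^i_{\mathfrak m}(M)=\varinjlim\operatorname{Ext}^i_S(S/S_{\geq n},M)$, and let $\operatorname{depth}M$ be the least $i$ for which this is nonzero. The Koszul resolution of $\Bbbk$ is finite and self-dual, so
$$\operatorname{pd}_SM+\operatorname{depth}M=4\qquad(M\neq0).$$
If $M$ is perfect, then $H^i_{\mathfrak m}(M)$ is the graded dual of $\operatorname{Ext}^{4-i}_S(M,S(-4))$ and is locally finite. The Hilbert polynomial $P_M$ then satisfies
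$$P_M(j)=\dim M_j-\sum_i(-1)^i\dim H^i_{\mathfrak m}(M)_j\qquad(j\in\mathbb Z).\tag{3.1}$$
These statements reduce to the case $M=S$ and need no noetherian hypothesis.

A perfect $A$-module $M$ has $H^4_{\mathfrak m}(M)=0$. Its *multiplicity* is the nonnegative integer $e(M)=\lim_{t\to1}(1-t)^3H_M(t)$.

### 3.1. Approximation by perfect modules

For a module $M$, let $M^k$ be the submodule generated in degrees at most $k$. The first lemma decomposes a matrix factorization of $f$, possibly of infinite rank, into finite layers.

**Lemma 3.1.** *Let $K$ be an $A$-module of depth at least 3. Then every $K/K^k$ has depth at least 3, and there are exact sequences*
$$0\to S(-k-1)^{a_k}\oplus S(-k-2)^{b_k}\to S(-k)^{a_k+b_k}\to K^k/K^{k-1}\to0.$$

*Proof.* By induction, it suffices to treat the lowest degree $k$ of $K$. Let $0\to G_1\to G_0\to K\to0$ be the minimal resolution over $S$, so that $G_0f\subset G_1\subset G_0S_{\geq1}$. Put
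$$G_0'=G_0^k,\qquad G_1'=G_1^{k+1}+G_0'f.$$
The module $G_1'$ is generated by $(G_1)_{k+1}$ and a subspace of $(G_1)_{k+2}$, so it is a free summand of $G_1$. Since $G_0'f\subset G_1'\subset G_0'$, a comparison of growth shows that $G_1'$ and $G_0'$ have the same rank.

If $g\in G_1\cap G_0'$, then $gf\in G_1'$. As $G_1/G_1'$ is free, we get $g\in G_1'$. Hence $K^k=G_0'/G_1'$, and $G_1/G_1'\to G_0/G_0'$ is a free resolution of $K/K^k$. ∎

Now let $J$ be an $A$-module of depth at least 2. Let $F\to J$ be its minimal free cover over $A$, with $n_k$ generators in degree $k$. The kernel $K$ has depth at least 3, and $K^{k+1}\subset F^k$ by minimality. The modules
$$J[k]:=F^k/K^{k+1}$$
are perfect of depth at least 2, and $J[k]$ maps onto $J^k$. In the notation of Lemma 3.1, their multiplicities are
$$e_k=2\sum_{i\leq k}n_i-\sum_{i\leq k+1}(a_i+2b_i)\geq0.$$
That lemma also gives $(1-t)^3H_J(t)=\sum_kt^k\bigl((n_k-b_k)(1+t)-a_k\bigr)$. Dividing by $1-t$, we obtain
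$$(1-t)^2H_J(t)=\sum_k(e_{k-1}+n_k+b_k)\,t^k.\tag{3.2}$$

**Proposition 3.2.** *Let $J$ be an $A$-module of depth at least 2.*

1. *If $J$ is finitely generated, then it is perfect.*
2. *Suppose that $J$ is contained in a perfect $A$-module $M$ and is not finitely generated. Then $e_k<e(M)$ for infinitely many $k\geq0$, and $H^2_{\mathfrak m}(J)$ is not locally finite.*

*Proof.* (1) Since $e_k\geq0$, only finitely many $a_i$ and $b_i$ are nonzero. Thus $J=J[k]$ for large $k$.

(2) As $t\to1^-$, we have
$$(1-t)^2H_J(t)\leq(1-t)^2H_M(t)=\frac{e(M)}{1-t}+O(1).$$
If $e_k\geq e(M)$ for all large $k$, then (3.2) forces $\sum n_k<\infty$. This proves the first assertion.

Let $e=\liminf e_k$, and choose $k_0$ so that $e_{i-1}\geq e$ for $i\geq k_0$. Consider any of the infinitely many $k\geq k_0$ with $e_k=e$. Formula (3.2), applied to $J[k]$, gives
$$H_{J[k]}(t)=\frac{e\,t^{k_0}}{(1-t)^3}+\frac{\sum_{i\leq k+1}\delta_it^i}{(1-t)^2}.$$
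Here $\delta_i$ is independent of $k$ for $i<k_0$, while $\delta_i\geq n_i$ for $k_0\leq i\leq k$ and $\delta_{k+1}\geq0$. At $j=k_0-2$ we find
$$P_{J[k]}(j)=\sum_i\delta_i(j-i+1)\leq\text{const}-\sum_{i=k_0}^kn_i.$$
The right side tends to $-\infty$. By (3.1), the dimensions of the spaces $H^2_{\mathfrak m}(J[k])_j$ are unbounded.

Finally, $H^3_{\mathfrak m}(K^{k+1})\to H^3_{\mathfrak m}(K)$ is injective by Lemma 3.1. Since $H^2_{\mathfrak m}(J[k])$ embeds in $H^3_{\mathfrak m}(K^{k+1})$, it also embeds in $H^2_{\mathfrak m}(J)$. Thus $H^2_{\mathfrak m}(J)_j$ is infinite-dimensional. ∎

### 3.2. The noetherian property

Call an $A$-module *good* if all of its submodules are perfect, and *locally good* if it is a union of good submodules. Both classes are closed under submodules, quotients and extensions.

Call a nonzero finitely generated $A$-module *critical* if all of its proper quotients are good and none of its nonzero submodules is good. Nonzero submodules of critical modules are critical. We also put
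$$\operatorname{Hom}_q(M,N)=\varinjlim_n\operatorname{Hom}_S(M_{\geq n},N)_0.$$
This functor is left exact in each variable.

**Lemma 3.3.** *Let $M$ be a perfect $A$-module of depth at least 2.*

1. *If $M$ is not good, then it has a submodule $N$ of depth at least 2 such that $N$ is not finitely generated and $M/N$ is critical.*
2. *$M$ has a finite filtration whose factors are locally good or critical, with at most $e(M)$ critical factors.*
3. *If $Z$ is critical, then $\operatorname{Hom}_q(M,Z)$ is finite-dimensional.*

*Proof.* (1) Suppose that $J\subset M$ and that all submodules containing $J$ are finitely generated. Let $J'/J$ be the largest finite-dimensional submodule of $M/J$. Then $J'$ has depth at least 2, so it is perfect by Proposition 3.2(1). Hence $J$ is perfect.

It follows that $M$ is not noetherian. By Zorn's lemma, there is a submodule $N$ that is maximal among those that are not finitely generated. Every strictly larger submodule is perfect, so all proper quotients of $M/N$ are good. A nonzero good submodule $J/N$ would make $N$ perfect. Thus $M/N$ is critical. In particular it has positive depth, so $N$ has depth at least 2.

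(2) We use induction on $e(M)$ and may assume that $M$ is not good. Take $N$ as in (1). By Proposition 3.2(2), infinitely many $N[k]$ have multiplicity less than $e(M)$. Their quotients $N^k$ therefore have filtrations of the required kind with at most $e(M)-1$ critical factors.

The number of critical factors is the length in the quotient category by the locally good modules. This length is eventually constant along the chain $N^k$. Hence $N/N^k$ is locally good for large $k$. Adding the factor $M/N$ completes the filtration.

(3) A locally good module has no nonzero map to $Z$. By (2), it suffices to consider $\operatorname{Hom}_q(Z',Z)$ with $Z'$ critical. Every nonzero map between critical modules is injective, so we may assume that $Z'\subset Z$.

An element of $\operatorname{Hom}_q(Z',Z')$ is represented by a degree-zero endomorphism of some $Z'_{\geq n}$. It has an eigenvalue, so it is a scalar. Next, choose a surjection $G\to Z'$ from a finitely generated free $S$-module. Then $\operatorname{Hom}_q(Z',Z/Z')$ embeds in $\operatorname{Hom}_q(G,Z/Z')$. The latter is finite-dimensional because $Z/Z'$ is perfect. Left exactness gives the result. ∎

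**Theorem 3.4.** *The algebra $A$ is noetherian, and $S$ is a noetherian domain.*

*Proof.* Suppose that $A$ is not good. Take $N\subset A$ as in Lemma 3.3(1), and put $Z=A/N$. Since $Zf=0$, we have $\operatorname{Hom}_q(S(-j),Z)=\operatorname{Hom}_q(A(-j),Z)$. This space is finite-dimensional by Lemma 3.3(3), and it maps onto $H^1_{\mathfrak m}(Z)_j$.

As $A$ has depth 3, it follows that $H^2_{\mathfrak m}(N)\cong H^1_{\mathfrak m}(Z)$ is locally finite. This contradicts Proposition 3.2(2).

Thus $A$ is right noetherian, and it is left noetherian by symmetry. The noetherian property lifts from $S/(f)$ to $S$ by [ATV1, Lem. 8.2]. Lemma 2.1(4) shows that $S$ is a domain. ∎

### 3.3. Zero divisors

We now know that $A$ is noetherian and AS-Gorenstein of dimension 3, with Gorenstein parameter 2. Write $M^\vee=\operatorname{Hom}_A(M,A)$.

If $Y$ is the dual of a finitely generated module, then it is a second syzygy. Hence $\operatorname{Ext}^i_A(Y,A)$ is finite-dimensional for $i>0$. Local duality and (3.1), applied in very negative degrees, give the polynomial identity
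$$P_Y(j)=P_{Y^\vee}(-j-2).\tag{3.3}$$

**Proposition 3.5.**

1. *Every nonzero submodule of a finitely generated free $A$-module has positive multiplicity.*
2. *If $A$ is an isolated singularity, then $A_1$ contains only finitely many zero divisors up to scalars.*

*Proof.* (1) We adapt a bimodule argument from [ATV2]. Let $N$ be the largest right ideal of multiplicity zero. It is two-sided, and every map $N\to A$ has image in $N$. Evaluation at generators shows that $Y=N^\vee$ has at most linear growth.

Suppose that $N\neq0$. Then $Y$ is nonzero of depth at least 2. By (3.2), the polynomial $P_Y$ is linear with positive leading coefficient. By (3.3), $P_{Y^\vee}$ has negative leading coefficient, which is impossible.

(2) Let $0\neq x\in A_1$ have nonzero right annihilator $K$. Let $Y=(A/K)^\vee$ be the left annihilator of $K$. Both $Y$ and $A/Y\subset K^\vee$ are nonzero submodules of free modules. By (1) and (3.3), $e(Y)=e(Y^\vee)=1$.

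The module $Y$ contains $x$ in degree 1, and $Y^\vee$ contains the inclusion $Y\to A$ in degree 0. By (1), each coefficient in (3.2) for these two modules is positive from the initial degree onward. Hence
$$H_Y(t)=\frac{t}{(1-t)^3}+\frac{\delta(t)}{(1-t)^2},\qquad H_{Y^\vee}(t)=\frac{1}{(1-t)^3}+\frac{\delta'(t)}{(1-t)^2},$$
where $\delta$ and $\delta'$ are Laurent polynomials with nonnegative coefficients. Comparing linear terms in (3.3) gives $\delta(1)=-\delta'(1)$. Thus $\delta=0$ and $\dim Y_2=3$.

Since $A_1x\subset Y_2$, there is $0\neq y\in A_1$ with $yx=0$. As $S$ is a domain, we may assume that $f=yx$ in $S$. Then $S/yS$ is an indecomposable maximal Cohen–Macaulay $A$-module generated in degree 0. It determines $y$, and hence $x$, up to scalars. Lemma 2.1(3) leaves finitely many possibilities. The other side is symmetric. ∎

## 4. Koszulity for Lagrangian triples

Fix a Lagrangian triple and put $E=E(Q,\tau,V)$.

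### 4.1. Koszul triples are nondegenerate

**Proposition 4.1.** *If $E$ is Koszul, then the triple is nondegenerate.*

*Proof.* Let $A=E^!$, so that $A_1=V^*$. By Proposition 2.2(2), Theorem 3.4 and Lemma 2.1(3), it is a noncommutative isolated quadric threefold singularity. By Proposition 3.5(2), every two-dimensional subspace of $A_1$ contains a regular element. We use this as follows.

$(*)$ *Let $M$ be a left or right $A$-module that is finitely generated in a single degree $i$, with $\dim M_{i+1}\leq2$. Then $e(M)=0$ and $M^\vee=0$.*

Indeed, each generator of $M$ is killed by a regular linear form.

Let $v_l$ and $\xi_l$ be dual bases of $V$ and $V^*$. For a locally finite $E$-module $N$, let $L(N)$ be the complex with
$$L(N)_i=N_i^*\otimes A(-i),\qquad \varphi\otimes a\longmapsto\sum_l\varphi(\,\cdot\,v_l)\otimes\xi_la.$$
The functor $L$ is exact, and $L(E)$ is the Koszul resolution. The complex $L(Q)$ is periodic and agrees with $L(E)$ for $i\geq3$, so it is exact.

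Let $\Phi\Psi=0$ be as in Definition 1.1. We may enlarge $\Psi$ until its columns form a basis of the kernel of $\Phi$ on $V^n$. Let $\Gamma=Q^n/\ker\Phi$, let $I\subset\Gamma$ be the image of $E^n$, and put
$$c=c(\Phi),\qquad \mathcal N=Q^r\Phi\cap E^n.$$
Every row in $\mathcal N$ kills $\Psi$. Since $\Psi$ is reduced, $\mathcal N_0=0$. Formula (2.1) gives
$$H_I(t)=n+(4n-s)t+\frac{ct^2}{1-t},\qquad r':=\dim\mathcal N_1=c-4n+s.$$
Clearly $r'\geq r$.

The module $\Gamma$ is a summand of $Q^n$, so $L(\Gamma)$ is exact. Writing $T_i$ for the $i$-th homology of $L(I)$, we get $T_i\cong H_{i-1}(L(\Gamma/I))$. In particular $T_i=0$ for $i\geq3$. The Euler characteristic of $L(I)$ is $H_I(-t)H_A(t)$, whence
$$e(T_0)-e(T_1)+e(T_2)=2n-2(4n-s)+c=r'+s-2n.$$
It remains to show that $e(T_0)=0$ and $T_2=0$.

For $\xi\in V^*$, write $\xi(\Psi)$ for the scalar matrix obtained by applying $\xi$ to the entries. The module $T_0$ is generated in degree 0. Its first two components are the row spaces $\Bbbk^n$ and $\Bbbk^s$, and $\xi$ acts between them by $\xi(\Psi)$. Since $\Phi\Psi=0$ and $A$ is quadratic, we can add a component $\Bbbk^r$ in degree $-1$ on which $\xi$ acts by $\xi(\Phi)$. This component generates the enlarged module because $\Phi$ is reduced. By $(*)$, $e(T_0)=0$.

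The form $\tau$ identifies the graded dual of $\Gamma/I$ with the left $E$-module $\mathcal N$, up to a shift and a twist by $\nu$. The automorphism $\nu$ induces an automorphism of $A$. As a vector space, $T_2$ is therefore isomorphic to the kernel of
$$\mathcal N_1\otimes A\to\mathcal N_2\otimes A,\qquad\alpha\otimes a\mapsto\sum_lv_l\alpha\otimes\xi_la.$$
This kernel is $M^\vee$, where $M$ is the cokernel of the transposed map of free left modules.

Let $\Phi'$ be the matrix whose rows form a basis of $\mathcal N_1$. Let $\Theta$ be the matrix whose rows form a basis of the left kernel of $\Phi'$ in $V^{r'}$. Then $M_0=\Bbbk^{r'}$, and $\xi$ acts on $M_0$ by $\xi(\Theta)$. Since $\Theta\Phi'=0$ and $\Phi'\Psi=0$, we can enlarge $M$ to a left module
$$\widetilde M=\Bbbk^s\oplus\Bbbk^n\oplus M$$
using the matrices $\xi(\Psi)$ and $\xi(\Phi')$. It is generated by $\Bbbk^s$, so $\widetilde M^\vee=0$ by $(*)$. As $\widetilde M/M$ is finite-dimensional and $A$ has depth 3, we conclude that $M^\vee=0$. ∎

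### 4.2. Pencils

For the rest of this section, assume that the triple is nondegenerate. The case $n=1$ says that $vV$ and $Vv$ have dimension at least 3 for every nonzero $v\in V$.

**Lemma 4.2.** *For a nonzero homogeneous $a\in Q$, the conditions $\dim aV\leq2$, $\dim Va\leq2$ and $c(a)\leq2$ are equivalent. When they hold, $aQ\cap V=Qa\cap V=0$ and $\dim aV=c(a)$.*

*Proof.* Suppose that $\dim aV\leq2$. Every $v\in Qa\cap V$ has $\dim vV\leq2$, so $Qa\cap V=0$. By (2.1), $c(a)=\dim aV$. The remaining assertions follow by symmetry. ∎

We call such elements *small*.

**Lemma 4.3.** *Let $\Phi\in M_2(V)$ be reduced, and suppose that its kernel on $V^2$ has dimension at least 2. Then this dimension is exactly 2, and $c(\Phi)=8$. The module $\Phi E^2$ has a linear resolution, and its graded components have dimensions $2,6,8,8,\dots$.*

*Proof.* Let the columns of $\Psi$ form a basis of the kernel. If the rows of $\Psi$ were dependent, a nonzero element of $V$ would kill a two-dimensional subspace of $V$. Thus $\Psi$ is reduced. By nondegeneracy it has two columns, so $\dim\Phi V^2=6$.

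The rows in $Q^2\Phi$ kill $\Psi$. It follows that $Q^2\Phi\cap\Bbbk^2=0$. By nondegeneracy, it also follows that $Q^2\Phi\cap V^2$ has dimension 2. Now (2.1) gives $c(\Phi)=8$ and $\dim\Phi E_2^2=8$. This establishes the Hilbert function.

The kernel $K$ of $\Phi$ on $E^2$ thus has dimensions $2,6,8,8,\dots$, starting in degree 1. Since $\Psi V^2\subset K_2$, the matrix $\Psi$ satisfies the hypothesis of the lemma. Comparing Hilbert functions gives $K=\Psi E^2$. Repeating the argument produces a linear resolution. ∎

A *pencil* is a two-dimensional subspace $\Lambda\subset C$ that contains a unit, contains no small element, and satisfies $\dim\Lambda V\leq6$.

**Lemma 4.4.** *If $\Lambda$ is a pencil, then $\Lambda E$ has a linear resolution, and its graded components have dimensions $2,6,8,8,\dots$.*

*Proof.* Let the row $h=(h_1,h_2)$ be a basis of $\Lambda$, with $h_1$ a unit. Then $c(h)=8$ and $Qh\cap\Bbbk^2=0$. By (2.1), $\Lambda E_2=Q_2$. The kernel $K$ of $h$ on $E^2$ therefore has $\dim K_1\geq2$, $\dim K_2=6$ and $\dim K_j=8$ for $j\geq3$.

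Form a matrix $\Phi$ from two independent columns in $K_1$. It is reduced because $\Lambda$ contains no small element. Since $\Phi V^2\subset K_2$, Lemma 4.3 applies. It shows that $\Phi E^2$ agrees with $K$ in degrees at least 2, and that $\Phi Q^2$ is the kernel of $h$ on $Q^2$.

The left-hand version of Lemma 4.3 gives $\dim V^2\Phi\geq6$. The left-hand version of (2.1) then shows that $K_1=\Phi Q^2\cap V^2$ has dimension 2. Hence $K=\Phi E^2$. ∎

Identify $Q_1/V$ with $V^*$ by $y\mapsto\tau(\,\cdot\,y)$. Let $\Sigma\subset V^*$ be the union of the two-dimensional spaces $\Lambda V/V$, where $\Lambda$ runs over the pencils containing 1.

**Lemma 4.5.** *The set $\Sigma$ is Zariski dense in $V^*$.*

*Proof.* For $a\in C$, consider the bilinear form $\beta_a(v,v')=\tau(vav')$ on $V$. It depends only on $a$ modulo $\Bbbk$. The forms $\beta_a(\,\cdot\,,v')$ make up the space $W(a)=(V+aV)/V$.

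Let $a\notin\Bbbk$, and suppose that $\beta_a$ has rank at most 2. If no $a-\lambda$ with $\lambda\in\Bbbk$ is small, then $\langle1,a\rangle$ is a pencil, and the rank is 2 by Lemma 4.4. If $a-\lambda$ is small, then the rank is $c(a-\lambda)$ by Lemma 4.2. Thus the rank is never zero. It equals 1 only when $a-\lambda$ is a multiple of the idempotent $\epsilon$ of a one-dimensional block.

Let $B\subset V^*$ be the closure of the union of the images of $\mathfrak a_1$, where $\mathfrak a$ runs over the graded right ideals of $Q$ with $\dim\mathfrak a_1\leq2$. These ideals are parametrized by finitely many points and projective lines, so $\dim B\leq3$. By Lemma 4.2, each such $\mathfrak a_1$ embeds in $V^*$. We show that every $x\notin B$ lies in the closure of $\Sigma$.

The map
$$C/\Bbbk\to(\ker x)^*\otimes V^*,\qquad a\mapsto\beta_a|_{\ker x\times V},$$
is injective, because a nonzero element of its kernel would have $W(a)=\Bbbk x\subset B$. Its image is a $\mathbb P^6$ in $\mathbb P^{11}$. We intersect it with the Segre variety $\mathbb P^2\times\mathbb P^3$, which has dimension 5 and degree 10.

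At a point $a$ of the intersection, either $\beta_a$ has rank 1, or it has rank 2 and $x\in W(a)$. In the second case, $\langle1,a\rangle$ is a pencil because $x\notin B$, and so $x\in\Sigma$. We may therefore assume that only the first case occurs. There are then at most eight intersection points. By Bézout's theorem, the intersection is not transversal at some idempotent $\epsilon$.

Write $\beta_\epsilon=p\otimes q$, and choose $v_0\in Q_1\epsilon$ with $\tau(v_0v')=q(v')$ for $v'\in V$. The two-dimensional space $U=\ker x\cap\ker p$ satisfies $U\epsilon=0$. Its right annihilator in $Q$ is exactly $\epsilon Q$. Otherwise the annihilator would contain a right ideal $\mathfrak a$ with $\dim\mathfrak a_1=2$. The image of $\mathfrak a_1$ would be $U^\perp=\langle x,p\rangle$, contrary to $x\notin B$.

The tangent space to the Segre cone at $\beta_\epsilon$ consists of the forms that vanish on $U\times\ker q$. By the failure of transversality, there are $a\notin\langle1,\epsilon\rangle$ and $y\in U^*$ such that $\tau(vav')=y(v)q(v')$ for $v\in U$ and $v'\in V$. Equivalently, $va-y(v)v_0\in V$ for all $v\in U$. Put
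$$\overline U=\{v+y(v)v_0\mid v\in U\},\qquad\Lambda=\langle\,1-\epsilon,\ (1-\epsilon)a-\epsilon\,\rangle.$$
Then $\dim\overline U=2$ and $\overline U\Lambda\subset V$. Thus $\Lambda V$ is orthogonal to $\overline U$ and has dimension at most 6. The general element of $\Lambda$ is a unit.

Suppose that $h\in\Lambda$ is small. Then $\overline Uh\subset Qh\cap V=0$. Multiplying on the right by $1-\epsilon$ gives $U(1-\epsilon)h=0$, so $(1-\epsilon)h=0$. Since $a\notin\langle1,\epsilon\rangle$, this forces $h=0$, a contradiction. Hence $\Lambda$ is a pencil.

For each unit $h\in\Lambda$, the pencil $h^{-1}\Lambda$ contains 1, and $h^{-1}\Lambda V/V=(\overline Uh)^\perp$. Specializing $h$ to $1-\epsilon$ shows that $U^\perp$ lies in the closure of $\Sigma$. This space contains $x$. ∎

### 4.3. Nondegenerate triples are Koszul

The following argument is a variant of the method of Koszul filtrations [CTV].

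**Proposition 4.6.** *If the triple is nondegenerate, then $E$ is Koszul.*

*Proof.* For $0\neq x\in Q_1/V$, let $M_x$ be the submodule of $(Q/E)(1)$ generated by $x$. These are precisely the cyclic $E$-modules with Hilbert series $1+t$. Let
$$O_m=\{x\neq0\mid\operatorname{Tor}^E_i(M_x,\Bbbk)_j=0\text{ whenever }j\leq m\text{ and }i\neq j\}.$$
The bar complex is finite-dimensional in each internal degree, so $O_m$ is open. We claim that every $O_m$ is nonempty. This is clear for $m=0$.

Suppose that $O_m\neq\emptyset$. By Lemma 4.5, there are $x\in O_m$ and a pencil $\Lambda\ni1$ with $x\in\Lambda V/V$. By Lemma 4.4, the cyclic module $\Lambda E/E$ has Hilbert series $1+2t+t^2$. It has a linear resolution, because $\Lambda E$ does and 1 is a minimal generator of $\Lambda E$. For some $x'$ there is an exact sequence
$$0\to M_x(-1)\to\Lambda E/E\to M_{x'}\to0.$$
For $i\neq j$, this sequence embeds $\operatorname{Tor}^E_i(M_{x'},\Bbbk)_j$ in $\operatorname{Tor}^E_{i-1}(M_x,\Bbbk)_{j-1}$. Thus $x'\in O_{m+1}$, which proves the claim.

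Now take $x\in O_m$ and consider $0\to\Bbbk(-1)\to M_x\to\Bbbk\to0$. For $j\leq m$ and $i\neq j$, this embeds $\operatorname{Tor}^E_i(\Bbbk,\Bbbk)_j$ in $\operatorname{Tor}^E_{i-1}(\Bbbk,\Bbbk)_{j-1}$. By induction these groups vanish. Since $m$ is arbitrary, $E$ is Koszul. ∎

## 5. Classification of noncommutative isolated quadric threefold singularities

### 5.1. The correspondence

**Theorem 5.1.** *The assignment $(Q,\tau,V)\mapsto A=E(Q,\tau,V)^!$ is a bijection from the isomorphism classes of nondegenerate Lagrangian triples to the graded isomorphism classes of noncommutative isolated quadric threefold singularities. Under this bijection, $C(A)=Q_0$.*

*Proof.* Let the triple be nondegenerate. Then $E$ is Koszul by Proposition 4.6, so $A=S/(f)$ as in Proposition 2.2(2). By Theorem 3.4, $S$ is a quantum polynomial algebra. The algebra $C(A)=Q_0$ is semisimple, so the singularity is isolated.

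Conversely, by Proposition 2.2(1), the Koszul dual of any such singularity comes from a unique Lagrangian triple. That triple is nondegenerate by Proposition 4.1. ∎

To write down $A$, let $C=\prod_jM_{n_j}(\Bbbk)$. After multiplying $u$ by a unit, we may assume that $\rho(c)_j=c_{\pi(j)}$ for a permutation $\pi$ of the blocks. Write $v=(X_j(v))_j\,u$ for $v\in V$, so that $X_j$ is an $n_j\times n_j$ matrix over $V^*$. The relation space of $A$ is the image of $Q_2^*\to V^*\otimes V^*$. Therefore
$$A=T(V^*)\big/\bigl(\text{entries of the matrices }X_jX_{\pi(j)}\bigr).\tag{5.1}$$
These eight quadratic expressions satisfy exactly one linear dependence, which is given by $\tau$.

We use the term noncommutative resolution in the sense of [LSW].

**Corollary 5.2.** *Let $A$ correspond to $(Q,\tau,V)$.*

1. *$A$ is a domain if and only if $C\cong M_2(\Bbbk)\times M_2(\Bbbk)$.*
2. *$A$ has a noncommutative resolution if and only if all cycles of $\pi$ have even length. In particular, it has none when $C\cong M_2(\Bbbk)\times\Bbbk^4$.*

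*Proof.* Let $\Gamma$ be a simple graded $Q$-module. The complex $L(\Gamma)$ from the proof of Proposition 4.1 is exact. Hence
$$Y_\Gamma=\operatorname{coker}\bigl(L(\Gamma)_1\to L(\Gamma)_0\bigr)$$
is maximal Cohen–Macaulay of multiplicity $\dim\Gamma_0$, and $\Omega(Y_\Gamma)(1)\cong Y_{\Gamma(1)}$. The minimal resolution of $Y_\Gamma$ recovers $\Gamma$ and its endomorphisms. So the $Y_\Gamma$ are indecomposable and pairwise non-isomorphic. By Lemma 2.1(3), they exhaust the non-free indecomposables up to shift.

(1) If $C$ has a one-dimensional block, then (5.1) exhibits two linear forms with product zero. They are nonzero by Lemma 4.2.

Otherwise every maximal Cohen–Macaulay module has even multiplicity. Taking syzygies shows that the same holds for every finitely generated module. For a nonzero homogeneous $a\in A$, Proposition 3.5(1) now gives $e(aA)=2$. The right annihilator of $a$ has multiplicity zero, so it vanishes.

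(2) By [LSW, Thm. 6.6] and [CLW, Prop. 1.3], a noncommutative resolution exists exactly when all orbits of $\Omega(-)(1)$ on the modules $Y_\Gamma$ have even cardinality. These orbits correspond to the cycles of $\pi$. ∎

**Corollary 5.3.** *For fixed $(Q,\tau)$, the nondegenerate $V$ form a Zariski open subset of the variety of Lagrangian subspaces of $Q_1$.*

*Proof.* The set is constructible by Definition 1.1. Theorem 1.4 holds over every algebraically closed extension of $\Bbbk$, and Koszulity is preserved under generization in a flat family. A constructible set that is stable under generization is open. ∎

### 5.2. The three types

**Example 5.4.** The commutative quadric $\Bbbk[x,y,z,w]/(xw-yz)$ has $C=M_2(\Bbbk)\times M_2(\Bbbk)$, and $\pi$ interchanges the two blocks. The smooth central Sklyanin quadrics have the same $C$ and $\pi$ [MUW].

**Example 5.5.** Let $C=\Bbbk^8$. A Lagrangian triple then amounts to eight linear forms $p_1,\dots,p_8$ spanning $V^*$, a permutation $\pi\in S_8$, and a dependence
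$$\sum_j\lambda_j\,p_j\otimes p_{\pi(j)}=0\qquad\text{with all }\lambda_j\neq0.$$
In classical language [EP], the permuted configuration is the Gale transform of the original one. For a nondegenerate triple, the singularity is $T(V^*)/(p_jp_{\pi(j)})$. The case $\pi=\mathrm{id}$ gives the quadrics with commutative Koszul dual.

Now let $\pi$ be an involution without fixed points, and let $\tau(xy)$ be skew-symmetric on $Q_1$. Then $V$ varies in an irreducible Lagrangian Grassmannian of dimension 10.

To find a nondegenerate point, regard $C$ as the functions on $\{\pm1\}^3$, with coordinates $z_1,z_2,z_3$. Let $\rho$ change the sign of $z_3$, and put
$$V=\langle1,z_1,z_2,z_3\rangle u,\qquad\tau(gu^2)=\sum_zz_1z_2z_3\,g(z).$$
Then $E$ is a Zhang twist of the complete intersection $\Bbbk[y_0,\dots,y_3]/(y_i^2-y_0^2)$, so it is Koszul.

By Corollary 5.3, the general $V$ in this Grassmannian is nondegenerate. Explicitly, for a general symmetric matrix $(s_{ij})$, the algebra
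$$\Bbbk\langle x_1,\dots,x_4\rangle\big/(x_i\ell_i,\ \ell_ix_i\mid1\leq i\leq4),\qquad\ell_i=\sum_js_{ij}x_j,$$
is a noncommutative isolated quadric threefold singularity. It has a noncommutative resolution by Corollary 5.2.

The graded automorphisms of $Q$ that preserve $\ker\tau$ form a group of dimension 5, in which the rescalings of $u$ fix every $V$. So these singularities depend on at least six parameters up to isomorphism.

**Example 5.6.** Let $R$ be the algebra of functions on $\{\pm1\}^2$, and let $\sigma$ interchange the coordinates $z_1$ and $z_2$. Then
$$C=R\rtimes\langle\sigma\rangle\cong M_2(\Bbbk)\times\Bbbk^4.$$
Take $\rho=\mathrm{id}$, and for $g,g'\in R$ put
$$V=\langle1,\sigma,z_1\sigma,z_2\sigma\rangle u,\qquad\tau\bigl((g+g'\sigma)u^2\bigr)=\sum_zz_1z_2\,g'(z).$$
The last three basis vectors of $V$ generate a Zhang twist $E'$ of $\Bbbk[y_0,y_1,y_2]/(y_i^2-y_0^2)$. We have
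$$E\cong E'[y]\big/\bigl(y^2-(\sigma u)^2\bigr),$$
which is Koszul by Lemma 2.1(1). The triple is therefore nondegenerate. This gives the remaining type and completes the proof of Corollary 1.5.

## References

[AS] M. Artin and W. Schelter, *Graded algebras of global dimension 3*, Adv. Math. 66 (1987), 171–216.

[ATV1] M. Artin, J. Tate and M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, The Grothendieck Festschrift I, Progr. Math. 86 (1990), 33–85.

[ATV2] M. Artin, J. Tate and M. Van den Bergh, *Modules over regular algebras of dimension 3*, Invent. Math. 106 (1991), 335–388.

[CLW] X. Chen, H. Li and Q. Wu, *Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities*, arXiv:2611.41164.

[CTV] A. Conca, N. V. Trung and G. Valla, *Koszul property for points in projective spaces*, Math. Scand. 89 (2001), 201–216.

[EP] D. Eisenbud and S. Popescu, *The projective geometry of the Gale transform*, J. Algebra 230 (2000), 127–173.

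[HM] H. Hu and I. Mori, *Clifford quadratic complete intersections*, Math. Z. 308 (2024), article 30.

[HMW] H. Hu, I. Mori and W. Wu, *Classification of noncommutative central conics*, arXiv:2602.03236.

[LSW] H. Li, M. Shen and Q. Wu, *Noncommutative resolutions of AS-Gorenstein isolated singularities*, J. Noncommut. Geom. (2026), doi:10.4171/jncg/670.

[MU1] I. Mori and K. Ueyama, *A categorical characterization of quantum projective spaces*, J. Noncommut. Geom. 15 (2021), 489–529.

[MU2] I. Mori and K. Ueyama, *Noncommutative Knörrer's periodicity theorem and noncommutative quadric hypersurfaces*, Algebra Number Theory 16 (2022), 467–504.

[MUW] I. Mori, K. Ueyama and W. Wu, *Irreducible noncommutative quadrics*, arXiv:2606.24606.

[Sm] S. P. Smith, *Some finite-dimensional algebras related to elliptic curves*, CMS Conf. Proc. 19 (1996), 315–348.

[ST] B. Shelton and C. Tingey, *On Koszul algebras and a new construction of Artin–Schelter regular algebras*, J. Algebra 241 (2001), 789–798.

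[SV] S. P. Smith and M. Van den Bergh, *Noncommutative quadric surfaces*, J. Noncommut. Geom. 7 (2013), 817–856.

[VdB] M. Van den Bergh, *Noncommutative quadrics*, Int. Math. Res. Not. 2011, no. 17, 3983–4026.
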